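\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\swapnumbers
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newcommand{\OO}{\mathcal O}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\CC}{\mathbb C}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Pic}{Pic}

\title{A Short Proof of the Constructibility of Exceptional Bundles
on Weak Del Pezzo Surfaces.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kuleshov's theorem that an exceptional collection
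of bundles on a weak Del Pezzo surface is part of a full collection obtained
from the basic one by mutations. The first part sets up a slope with values
in the ordered Picard group. The second relates exceptional collections to
rigid bundles. The third proves the theorem, without the restriction on ranks
that Kuleshov imposed for $K^2=1$. No earlier constructibility theorem is
used, not even for the plane.
\end{abstract}

\section*{Introduction.}

An exceptional collection is constructible if it can be completed to a full
collection lying in the mutation orbit of the basic one. Constructibility was
established on $\PP^2$ and on the quadric by Gorodentsev and Rudakov
\cite{GR,R1,R2}, and on all Del Pezzo surfaces by Kuleshov and Orlov
\cite{KO}; see also the survey \cite{GK}. Kuleshov \cite[Theorem 3.1.8]{K}
then proved it for collections of bundles on a surface $S$ such that $|-K_S|$
has no base components and $K_S^2>0$. For $K_S^2=1$ he assumed that the
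collection contains no line bundles.

More recently, Ishii, Okawa and Uehara \cite{IOU} treated collections of
arbitrary complexes on $\FF_2$, using the theorems of \cite{KO} and \cite{K}.
Krah \cite{Kr} gave a lattice-theoretic proof that mutations act transitively
on the full collections of a Del Pezzo surface; that argument starts from a
collection which is already full.

Here we reprove Kuleshov's theorem. We keep the plan of \cite{KO,K}: assemble
the collection into a rigid bundle, modify this bundle along a $(-1)$-curve
$e$, and contract $e$. (The modification is credited in \cite{K} to Orlov.)
Four changes make the plan short to carry out.

\begin{enumerate}
\item The slopes of the modified bundle stay in an interval so short that all
the relevant groups $\Ext^2$ vanish. Its Harder--Narasimhan filtration is then
exceptional for elementary reasons (\ref{narrow}). Thus we need neither the
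structure theory of rigid and superrigid sheaves nor the study of singular
pairs and $(-2)$-curves \cite[2.3--2.5]{K}.
\item We order the Picard group so that $K_S+e<0$, and sort the collection in
this order. The restriction to $e$ is then controlled by one inequality
(\ref{split}), which has no exceptions for $K_S^2=1$. This removes the
assumption on ranks; we have not found that extension in the literature.
\item The double induction with transfers in \cite[3.4--3.5]{K} is replaced by
the choice of a filtration with the fewest factors (\ref{descent}). No
spectral sequences occur.
\item The inequality \ref{split}, applied to a fibre, settles the ruled
surfaces. So the induction does not rest on the theory for $\PP^2$, which we
obtain at the end as a consequence.
\end{enumerate}

Several auxiliary lemmas are known. We indicate their origin and prove them in
the form we need. Apart from textbook material, only the facts (F1)--(F4) of
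2.1 and 3.1 are used without proof. As in \cite{K}, the given collection
consists of bundles; the conjecture of \cite{IOU} on arbitrary complexes is
not considered.

\section*{Notations.}

Throughout, $S$ is a \emph{weak Del Pezzo surface}: a smooth complex
projective surface such that $H=-K=-K_S$ is nef and $d=H^2>0$. A linear system
without base components is nef, so this covers the surfaces of Kuleshov's
theorem.

We write $r(E)$ for the rank of $E$ and $xE$ for the direct sum of $x$ copies
of $E$. An object $E$ of $D^b(S)$ is \emph{rigid} if $\Ext^1(E,E)=0$, and
\emph{exceptional} if $\RHom(E,E)=\CC$. A collection $(E_1,\dots,E_k)$ of
exceptional objects is \emph{exceptional} if $\RHom(E_j,E_i)=0$ for $j>i$, and
\emph{full} if it also generates $D^b(S)$. Pull-backs and restrictions of
complexes are derived.

The notation $Gr(F)=(Q_n,\dots,Q_1)$ stands for a filtration
$0=F_{n+1}\subset F_n\subset\dots\subset F_1=F$ with $F_i/F_{i+1}=Q_i$. A
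sheaf $F$ is \emph{filtered by} the collection $(E_1,\dots,E_k)$ if
$Gr(F)=(x_kE_k,\dots,x_1E_1)$ with all $x_i>0$.

\section{Stability.}

\subsection{Ordering the Picard Group.}

Choose nef classes $N_0=H,N_1,\dots,N_m$ spanning $\Pic(S)\otimes\QQ$, and
compare classes $\xi$ by comparing the vectors
$(\xi\cdot N_0,\dots,\xi\cdot N_m)$ lexicographically. This makes
$\Pic(S)\otimes\QQ$ a totally ordered vector space in which nonzero effective
classes are positive. For a torsion free sheaf $E\ne0$ put
\[
\nu(E)=\frac{c_1(E)}{r(E)},\qquad \mu(E)=\nu(E)\cdot H,\qquad
\gamma(E)=\Bigl(\nu(E),\frac{\chi(E)}{r(E)}\Bigr).
\]
The values of $\gamma$ are also compared lexicographically, so $\gamma$ is a
vector slope of the kind used in \cite{K}. It has the following properties.
\begin{itemize}
\item[(S1)] In an exact triple of torsion free sheaves, $\gamma$ of the middle
term is the mean of $\gamma$ of the outer terms, weighted by rank.
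\item[(S2)] If $X\subsetneq Y$ have equal ranks, then $\gamma(X)<\gamma(Y)$.
Indeed, either $c_1(Y/X)$ is nonzero and effective, or $Y/X$ has finite
length.
\item[(S3)] Sheaves with equal $\gamma$ have proportional Chern characters.
Twisting by a line bundle preserves inequalities between values of $\gamma$.
\end{itemize}

\begin{definition}
A torsion free sheaf $E$ is \emph{stable} (\emph{semistable}) if
$\gamma(X)<\gamma(E)$ (respectively $\gamma(X)\le\gamma(E)$) for all
subsheaves $X\ne0,E$.
\end{definition}

\subsection{Canonical Filtrations.}

The usual formalism applies to $\gamma$.

\begin{lemma}\label{HN}
a) If $E,F$ are semistable and $\varphi:E\to F$ is nonzero, then
$\gamma(E)\le\gamma(F)$. If both are stable and $\gamma(E)=\gamma(F)$, then
$\varphi$ is an isomorphism. In particular, stable sheaves are simple.

b) A semistable sheaf has a filtration with stable quotients of the same
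$\gamma$.

c) A torsion free sheaf $F$ has a unique \emph{Harder--Narasimhan filtration}
$Gr(F)=(Q_n,\dots,Q_1)$, with $Q_i$ semistable and
$\gamma(Q_1)<\dots<\gamma(Q_n)$. Nonzero subsheaves of $F$ have
$\gamma\le\gamma(Q_n)$, and nonzero torsion free quotients have
$\gamma\ge\gamma(Q_1)$.
\end{lemma}

\begin{proof}
For a), compare $E$ and $F$ with the image of $\varphi$. For b), a subsheaf of
least rank with the same $\gamma$ is saturated and stable by (S2); pass to the
quotient and repeat.

For c), we first show by induction on the rank that $\gamma$ attains a maximum
on the subsheaves of $F$. If $F$ is not semistable, let $X$ be maximal under
inclusion among the subsheaves with $\gamma(X)>\gamma(F)$. By (S2) it is
saturated, hence of smaller rank. For a subsheaf $Y\not\subset X$ we have
$\gamma(X+Y)<\gamma(X)$, so $Y/(X\cap Y)=(X+Y)/X$ has $\gamma<\gamma(X)$. By
(S1), the maximum for $X$ is therefore a maximum for $F$.

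Take for $Q_n$ a subsheaf of largest rank attaining the maximum, and continue
with $F/Q_n$. In any filtration as in c), a subsheaf $X\subset F$ is filtered
by subsheaves of the $Q_i$. Hence $\gamma(X)\le\gamma(Q_n)$, with equality
only if $X\subset Q_n$; this also gives uniqueness. Finally, if $Y$ is a
torsion free quotient of $F$, some $Q_i$ maps nontrivially to the lowest
Harder--Narasimhan quotient of $Y$, and a) applies.
\end{proof}

\section{Rigid Bundles.}

\subsection{Known Facts.}

\begin{itemize}
\item[(F1)] (\cite{De}, \cite[Ch.~8]{Do}.) The system $|H|$ contains a smooth
elliptic curve $D$. The surface $S$ is $\FF_0$ or $\FF_2$, or is obtained from
$\PP^2$ by at most eight successive blow-ups of points, all the intermediate
surfaces being weak Del Pezzo.
\item[(F2)] (\cite{A}, \cite[Ch.~14]{P}.) A simple sheaf on an elliptic curve
is either a stable bundle or the structure sheaf of a point, to which we give
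the slope $+\infty$. Hence a nonzero map between simple sheaves either is an
isomorphism or strictly raises the slope.
\end{itemize}

We fix $D$. On it, $\Ext^1(V,W)=\Hom(W,V)^*$ and
$\chi(V,W)=r(V)\deg W-r(W)\deg V$. For exceptional bundles $E,F$ on $S$ the
Riemann--Roch formula reads
\begin{equation}\label{RR}
\frac{2\chi(E,F)}{r(E)r(F)}=\xi\cdot H+\xi^2+\frac1{r(E)^2}+\frac1{r(F)^2},
\qquad \xi=\nu(F)-\nu(E).
\end{equation}
In particular, the two bundles of an exceptional pair have different $\nu$.

\subsection{Exceptional Sheaves and Pairs.}

We study these by restriction to $D$, an idea attributed in \cite{K} to Zube.

\begin{lemma}\label{restr}
If $E\in D^b(S)$ is exceptional, then $E|_D$ is a shift of a simple sheaf. If
$(E,F)$ is an exceptional pair, then restriction gives an isomorphism
$\RHom(E,F)\cong\RHom_D(E|_D,F|_D)$.
\end{lemma}

\begin{proof}
In the triangle
$\RHom(E,F(K))\to\RHom(E,F)\to\RHom_D(E|_D,F|_D)$
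the first term is $\RHom(F,E)^*[-2]$. This proves the second claim. For $F=E$
it gives $\End(E|_D)=\CC$, and a complex on a smooth curve is the direct sum
of its shifted cohomology sheaves.
\end{proof}

\begin{definition}
A sheaf is \emph{transversal} if the support of each nonzero subsheaf meets
$D$ and is not contained in $D$.
\end{definition}

Torsion free sheaves are transversal, and so is $\OO_e(-1)$ for a $(-1)$-curve
$e$. The property passes to subsheaves and extensions. A local equation of $D$
acts injectively on a transversal sheaf $E$, so $E|_D$ is a sheaf, of rank
$r(E)$ and degree $c_1(E)\cdot H$. We put $\mu(E)=+\infty$ if $r(E)=0$.

\begin{lemma}\label{stable}
A transversal exceptional sheaf $E$ of positive rank is a stable bundle.
\end{lemma}

\begin{proof}
By \ref{restr} and (F2), $E|_D$ is a stable bundle. If $X\subset E$ and $E/X$
is torsion free, then $X|_D\subset E|_D$. Taking for $X$ the torsion of $E$,
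we get $X|_D=0$, so $X=0$ by transversality. Taking any saturated $X\ne0,E$,
we get $\mu(X)<\mu(E)$. The same inequality then holds for the subsheaves of
smaller rank in the bundle $V=E^{**}$, so $V$ is stable. Thus $V$ is simple
and $\Ext^2(V,V)=\Hom(V,V(K))^*=0$. Therefore
\[
1\ge\chi(V,V)=\chi(E,E)+2r(E)\,\mathrm{length}(V/E),
\]
and $E=V$.
\end{proof}

\begin{lemma}\label{pairs}
Let $(E,F)$ be an exceptional pair of transversal sheaves. Then
$\Ext^2(E,F)=0$. Moreover:

a) if $\mu(E)>\mu(F)$, then $\Hom(E,F)=0$ and $\Ext^1(E,F)\ne0$;

b) if $\mu(E)\le\mu(F)$ and $\Ext^1(E,F)\ne0$, then some map $E\to F$
restricts to an isomorphism on $D$.
\end{lemma}

\begin{proof}
By \ref{restr}, all these groups can be computed for the simple sheaves $E|_D$
and $F|_D$. In case a) their $\Hom$ vanishes and their $\chi$ is negative. In
case b) duality gives a nonzero map $F|_D\to E|_D$. It is an isomorphism by
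(F2), and its inverse lifts to $S$.
\end{proof}

\subsection{Filtrations of Rigid Bundles.}

The next lemma is a form of Mukai's lemma \cite{M}. The one after it is the
universal extension construction \cite{K,HP}.

\begin{lemma}\label{mukai}
Let $F$ be a rigid sheaf with $Gr(F)=(Q_n,\dots,Q_1)$. Suppose that
$\Ext^2(Q_i,Q_j)=0$ for all $i,j$ and $\Hom(Q_j,Q_i)=0$ for $j>i$. Then
$\Ext^1(Q_j,Q_i)=0$ for $j\ge i$.
\end{lemma}

\begin{proof}
Since the groups $\Ext^2$ vanish, the maps
\[
0=\Ext^1(F,F)\to\Ext^1(F_j,F)\to\Ext^1(F_j,F/F_{i+1})
\]
are surjective. For $j\ge i$ we have $\Hom(F_{j+1},Q_i)=\Hom(F_j,F/F_i)=0$, so
the maps
\[
\Ext^1(Q_j,Q_i)\to\Ext^1(F_j,Q_i)\to\Ext^1(F_j,F/F_{i+1})
\]
are injective.
\end{proof}

\begin{lemma}\label{univ}
For every exceptional collection of bundles $(E_1,\dots,E_k)$ there is a rigid
bundle filtered by it.
\end{lemma}

\begin{proof}
By induction, let $F'$ be rigid and filtered by $(E_2,\dots,E_k)$. Then
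$\RHom(F',E_1)=0$. Take the universal extension
\[
0\to F'\to U\to\Ext^1(E_1,F')\otimes E_1\to0.
\]
Universality gives $\Ext^1(E_1,U)=0$. The sequence also gives
$\Ext^1(F',U)=\Ext^1(U,E_1)=0$, and then $\Ext^1(U,U)=0$. So $U\oplus E_1$ is
the required bundle.
\end{proof}

\begin{definition}
A bundle with Harder--Narasimhan quotients $(Q_n,\dots,Q_1)$ is \emph{narrow}
if $\nu(Q_n)-\nu(Q_1)<H$.
\end{definition}

For narrow bundles \ref{univ} has an easy converse; compare \cite{Dr} for the
plane.

\begin{lemma}\label{narrow}
A narrow bundle $G$ has $\Ext^2(G,G)=0$. If it is also rigid, then it is
filtered by an exceptional collection of bundles.
\end{lemma}

\begin{proof}
By \ref{HN}a), $\Ext^2(Q_i,Q_j)=\Hom(Q_j,Q_i(K))^*=0$ for all $i,j$, and
$\Hom(Q_j,Q_i)=0$ for $j>i$. The first claim follows. If $G$ is rigid, then
\ref{mukai} shows that $\RHom(Q_j,Q_i)=0$ for $j>i$ and that
$\chi(Q_i,Q_i)>0$.

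Let $E,E'$ be stable factors of $Q_i$, as in \ref{HN}b). By (S3),
$\chi(E,E')>0$, while $\Ext^2(E,E')=0$ as above. So $\Hom(E,E')\ne0$, whence
$E\cong E'$. Now $0<\chi(E,E)=1-\dim\Ext^1(E,E)$. Thus $E$ is exceptional and
$Q_i$ is a multiple of $E$. By \ref{stable}, $E$ is a bundle.
\end{proof}

\section{Constructibility.}

\subsection{Mutations and the Statement of the Theorem.}

For an exceptional object $A$, the objects $L_AX$ and $R_AX$ are defined by
the triangles
\[
\RHom(A,X)\otimes A\to X\to L_AX,\qquad
R_AX\to X\to\RHom(X,A)^*\otimes A.
\]
A \emph{mutation} of an exceptional collection replaces a neighbouring pair
$(A,B)$ by $(L_AB,A)$ or by $(B,R_BA)$. In mutating we identify objects that
differ by a shift. The \emph{rotation} of $(E_1,\dots,E_k)$ is
$(E_2,\dots,E_k,E_1(H))$. By Serre duality, rotation and its inverse preserve
exceptionality.

\begin{itemize}
\item[(F3)] (Bondal \cite{B}.) Left and right mutations are mutually inverse,
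and preserve exceptionality and fullness. The rotation of a full collection is
obtained from it by mutating the first member through all the others.
\item[(F4)] (Orlov \cite{O}.) Let $p:S\to S'$ be the blow-up of a point, with
exceptional curve $e$. Then $\OO_e(-1)$ is exceptional, and $p^*$ is an
equivalence of $D^b(S')$ with the subcategory of all $X$ such that
$\RHom(X,\OO_e(-1))=0$. This subcategory and $\OO_e(-1)$ generate $D^b(S)$.
\end{itemize}

Fix a presentation of $S$ as in (F1). The \emph{basic collection} of $\PP^2$
is $(\OO,\OO(h),\OO(2h))$, where $h$ is a line. That of a blow-up $p:S\to S'$
is $(\OO_e(-1),p^*\sigma_0)$, where $\sigma_0$ is the basic collection of
$S'$. This is the collection of \cite{K}, with the torsion sheaves placed
first, as (F4) requires. On $\FF_0$ and $\FF_2$ we take
$(\OO,\OO(f),\OO(s),\OO(s+f))$, where $f$ is a fibre and $s$ a section. All
these collections are full \cite{O}.

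\begin{definition}
An exceptional collection is \emph{constructible} if it is a subcollection of
one obtained from the basic collection by mutations.
\end{definition}

\begin{lemma}\label{equiv}
Constructibility is preserved by passage to subcollections, by mutations, and
by rotation in either direction.
\end{lemma}

\begin{proof}
The first claim is clear. Let $\sigma$ be part of a full collection. Mutating
the other members, we can make $\sigma$ the initial segment, or the final one.
Mutations of $\sigma$ are then mutations of the full collection. Rotating the
full collection, which is allowed by (F3), gives the last claim.
\end{proof}

\begin{theorem}\label{main}
Every exceptional collection of bundles on a weak Del Pezzo surface is
constructible.
\end{theorem}

In particular, every full exceptional collection of bundles is obtained from
the basic one by mutations; that is, the helix it generates is constructible.

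\subsection{Increasing Collections and Rational Curves.}

Call an exceptional collection of bundles \emph{increasing} if
$\nu(E_1)<\dots<\nu(E_k)$. By \ref{stable}, a filtration by an increasing
collection is the Harder--Narasimhan filtration. The following sorting is that
of \cite{KO,K}, with $\nu$ in place of $\mu$.

\begin{lemma}\label{sort}
Mutations and rotations transform any exceptional collection of bundles into a
collection of bundles with $\nu(E_1)<\dots<\nu(E_k)<\nu(E_1)+H$.
\end{lemma}

\begin{proof}
Let $(E,F)$ be an exceptional pair of bundles with $\nu(E)>\nu(F)$. By
\ref{stable} and \ref{pairs}, $\Hom(E,F)=\Ext^2(E,F)=0$. So there is an exact
sequence
\[
0\to F\to L_EF\to\Ext^1(E,F)\otimes E\to0,
\]
and $L_EF$ is a bundle with $\nu(F)\le\nu(L_EF)<\nu(E)$. Hence a bundle
standing to the right of an increasing collection can be \emph{inserted} into
it: mutate it to the left until the collection is increasing. Its $\mu$ does
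not decrease, and the other members do not change. Inserting the members one
by one, we obtain an increasing collection.

If $\nu(E_1)+H<\nu(E_k)$, rotate and insert $E_1(H)$. The last member is again
$E_k$, and the sum $\sum\mu(E_i)$, which is at most $k\mu(E_k)$, grows by at
least $d$. So this can be done only finitely often. The equality
$\nu(E_1)+H=\nu(E_k)$ is impossible, since for $k>1$ the pair $(E_k,E_1(H))$
is exceptional.
\end{proof}

Extend the collection of \ref{sort} to all $i\in\ZZ$ by $E_{i+k}=E_i(H)$. Then
$\nu(E_i)$ is strictly increasing. By a \emph{segment} we mean $k$ consecutive
terms of this sequence. Each segment is an increasing collection, and by
\ref{equiv} it is enough to prove the constructibility of any one of them.

\begin{lemma}\label{split}
Let $C$ be a smooth rational curve with $C\cdot H>0$ and $K+C<0$. Let $a_i$
and $b_i$ be the least and the greatest degree of a line summand of $E_i|_C$.
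If $|i-j|<k$ and $\nu(E_i)+K+C<\nu(E_j)$, then
\[
b_i\le a_j+1.
\]
In particular, this holds for $i\le j<i+k$.
\end{lemma}

\begin{proof}
By stability, $\Ext^2(E_i,E_j(-C))=\Hom(E_j,E_i(K+C))^*=0$. So
$\Ext^1(E_i,E_j)$ maps onto $\Ext^1_C(E_i|_C,E_j|_C)$. If the first group is
zero, so is the second, and this means $b_i\le a_j+1$. In particular,
$b_i\le a_i+1$.

Otherwise $i<j$, and \ref{pairs}b) gives a map $E_i\to E_j$ which is
invertible along $D$. As $C$ meets $D$, the map is generically invertible on
$C$. So $E_i|_C$ maps nontrivially to $\OO_C(a_j)$. Hence $a_i\le a_j$, and
$b_i\le a_i+1\le a_j+1$.
\end{proof}

\subsection{Rigid Extensions and Shortest Filtrations.}

The next lemma is the classical description of rigid Kronecker modules, proved
by the reflections of \cite{BGP}.

\begin{lemma}\label{kron}
Let $(A,B)$ be an exceptional pair in $D^b(S)$ with $\RHom(A,B)=W[-1]$, where
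$W$ is a vector space of dimension $n>0$. Let
\[
yB\xrightarrow{\ \iota\ }M\xrightarrow{\ q\ }xA\xrightarrow{\ \xi\ }yB[1]
\]
be a triangle with $x,y>0$ and $M$ rigid. Then $M\cong x'A'\oplus y'B'$, where
$(A',B')$ is obtained from $(A,B)$ by mutations and shifts, $x',y'\ge0$, and
$x'+y'<x+y$.
\end{lemma}

\begin{proof}
We use induction on $x+y$. Passing to derived duals if necessary, we may
assume $x\ge y$.

Take any $\eta\in\Ext^1(xA,yB)=\Hom(\CC^x,\CC^y\otimes W)$. By rigidity
$\iota\eta q=0$, so $\iota\eta$ factors through $\xi$. As $\Hom(B,A)=0$, this
gives $\iota\eta=\iota\beta\xi$ with $\beta\in\End(\CC^y)$. Hence
\[
\eta=\beta\xi+\xi\alpha\qquad\text{for some }\alpha\in\End(\CC^x).
\]
This has two consequences. First, $nxy<x^2+y^2$, since the surjection
$(\alpha,\beta)\mapsto\beta\xi+\xi\alpha$ kills $(1,-1)$. Second, the linear
map $\xi:\CC^x\to\CC^y\otimes W$ is injective or surjective. For if $\xi v=0$
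and $\lambda\xi=0$ with a nonzero vector $v$ and a nonzero functional
$\lambda$, then $\lambda\eta v=0$ for all $\eta$, which is absurd.

Put $U=L_AB$. The triangle $B\to U\to W\otimes A$ gives $\RHom(U,A)=W^*$. The
functor $L_A$ is exact and kills $A$, so $L_AM=yU$. Thus we have a triangle
\[
\RHom(A,M)\otimes A\to M\to yU,
\]
in which $\RHom(A,M)$ is the complex $\xi:\CC^x\to\CC^y\otimes W$ in degrees
$0$ and $1$.

If $\xi$ is surjective, then $M\cong yU\oplus(x-ny)A$, because
$\Ext^1(U,A)=0$, and we are done. Otherwise the first term of the triangle is
$zA[-1]$ with $z=ny-x>0$. Since $xz<y^2\le x^2$, we have $z<x$, and the
induction hypothesis applies to the pair $(U,A[-1])$.
\end{proof}

The following argument is similar in spirit to the algorithm of Derksen and
Weyman \cite{DW} for representations of quivers.

\begin{proposition}\label{descent}
Let $F$ be a rigid bundle filtered by an increasing collection $\sigma$. If
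$F$ is also filtered by a constructible collection of transversal sheaves,
then $\sigma$ is constructible.
\end{proposition}

\begin{proof}
Among the filtrations $Gr(F)=(y_mG_m,\dots,y_1G_1)$ by constructible
collections of transversal sheaves, choose one with the least $\sum y_i$.

Suppose that $\mu(G_i)>\mu(G_{i+1})$ for some $i$. Merge these two quotients
into one:
\[
0\to y_{i+1}G_{i+1}\to M\to y_iG_i\to0.
\]
By \ref{pairs}, the coarser filtration satisfies the hypotheses of
\ref{mukai}, so $M$ is rigid. By \ref{pairs}a) and \ref{kron},
$M\cong x'A'\oplus y'B'$ with $x'+y'<y_i+y_{i+1}$. Replace $(G_i,G_{i+1})$ by
$(A',B')$, omitting a member of multiplicity zero. The new members are
summands of $M$, hence transversal sheaves. The new collection filters $F$ and
is constructible by \ref{equiv}. This contradicts minimality.

Therefore $\mu(G_1)\le\dots\le\mu(G_m)$, and $\mu(G_m)$ is finite because
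$G_m\subset F$. By \ref{stable}, all the $G_i$ are stable bundles. If
$\nu(G_i)>\nu(G_{i+1})$, then $\Hom(G_i,G_{i+1})=0$, and so
$\RHom(G_i,G_{i+1})=0$ by \ref{pairs}. Transposing these two members is then a
mutation, and the transposed collection still filters $F$. After finitely many
transpositions the collection is increasing. By the uniqueness of the
Harder--Narasimhan filtration, it is $\sigma$.
\end{proof}

\subsection{Proof of the Theorem.}

Let $\sigma$ be an exceptional collection of $k\ge1$ bundles. By (F1), the
three steps below cover all surfaces.

\medskip\noindent
\textsc{Step 1.} \emph{The surfaces $\FF_0$, $\FF_1$, $\FF_2$.}

Let $\pi:S\to\PP^1$ be a ruling with fibre $f$ and section $s$. First we check
that all the collections
\begin{equation}\label{four}
\bigl(\OO(ms+wf),\ \OO(ms+(w+1)f),\ \OO((m+1)s+vf),\ \OO((m+1)s+(v+1)f)\bigr)
\end{equation}
are constructible. Mutations of the first or the last pair change $w$ or $v$
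by $\pm1$, and two rotations raise $m$ by $1$. So it suffices to find one
constructible collection among them. On $\FF_0$ and $\FF_2$ the basic
collection will do. On $\FF_1$ take $s=e$ and $f=h-e$. Mutating the first pair
of the basic collection gives $(\OO,\OO(e),\OO(h),\OO(2h))$, which is the
rotation of $(\OO(-f),\OO,\OO(s),\OO(s+f))$.

Now form the sequence $(E_i)$ of 3.2 and apply \ref{split} to a fibre. Here
$d=8$, $(K+f)\cdot H=-6$ and $b_{i+k}=b_i+2$. Thus
\begin{equation}\label{six}
b_i\le a_j+1\qquad\text{if }|i-j|<k\text{ and }\mu(E_i)-\mu(E_j)<6.
\end{equation}
In particular, $a_i$ and $b_i$ are the floor and the ceiling of
$\nu(E_i)\cdot f$, whichever fibre we take.

We claim that in some segment $b_i\le a_j+1$ for \emph{all} $i,j$. If
$\mu(E_{l+1})-\mu(E_l)>2$ for some $l$, then by (\ref{six}) the segment
beginning with $E_{l+1}$ has this property. Otherwise $k=4$ and all these
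differences equal $2$, since $k$ consecutive ones add up to $8$ and
$k\le\operatorname{rk}K_0(S)=4$. Then (\ref{six}) omits only the case $i=j+3$,
and
\[
b_i+2=b_{i+4}\le a_{i+2}+1\le b_{i+2}+1\le a_i+2.
\]
So $a_i=b_i$ for all $i$. Since $a_{i+4}>a_i$, there is $j$ with
$a_{j-1}<a_j$. Then $b_{j+3}=a_{j-1}+2\le a_j+1$, and the segment beginning
with $E_j$ proves the claim.

Let $F$ be a rigid bundle filtered by such a segment (\ref{univ}). For some
$m$, its restriction to every fibre is a sum of copies of $\OO(m)$ and
$\OO(m+1)$. Put $V=\pi_*F(-(m+1)s)$. By cohomology and base change there is an
exact sequence
\[
0\to(\pi^*V)((m+1)s)\to F\to(\pi^*W)(ms)\to0
\]
with bundles $V,W$ on $\PP^1$. There are no nonzero maps from the left term to
the right one. All the groups $\Ext^2$ among these two terms vanish, since a
bundle whose summands on every fibre have degree $\ge-1$ has $R^1\pi_*=0$. By
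\ref{mukai}, $V$ and $W$ are rigid. So each of them is a sum of line bundles
of at most two consecutive degrees. Hence $F$ is filtered by a subcollection
of some collection (\ref{four}). By \ref{descent} the segment is
constructible, and so is $\sigma$.

\medskip\noindent
\textsc{Step 2.} \emph{If $p:S\to S'$ is the blow-up of a point and the
theorem holds on $S'$, then it holds on $S$.}

Let $e$ be the exceptional curve and $H'=-K_{S'}$. In 1.1 choose
$N_1=p^*H'=H+e$. Then $K+e<0$, because
\[
(K+e)\cdot H=1-d\le0,\qquad (K+e)\cdot N_1=-1-d<0.
\]
On $S'$ use the nef classes $p_*N_0=H',p_*N_1,\dots,p_*N_m$, so that $p^*$
preserves the order.

Form the sequence $(E_i)$ and apply \ref{split} to $C=e$. Since
$b_{i+k}=b_i+1$, there is a least $i$ with $b_i\ge0$. Renumber so that it is
$i=1$. For $1\le j\le k$ we get
\[
a_j\ge b_1-1\ge-1,\qquad b_j=b_{j-k}+1\le0.
\]
Let $F$ be a rigid bundle filtered by $(E_1,\dots,E_k)$. Then
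$F|_e=y\OO_e(-1)\oplus z\OO_e$. Define a bundle $G$ by
\begin{equation}\label{key}
0\to G\to F\to y\OO_e(-1)\to0.
\end{equation}
Restriction to $e$ gives an exact sequence $0\to y\OO_e\to G|_e\to z\OO_e\to0$.
So $G|_e$ is trivial and $\RHom(G,\OO_e(-1))=0$. By (F4), $G=p^*G'$. The
complex $G'$ is a bundle, since it has the same derived fibres as $G$.

We show that $G'$ is narrow. Let $(Q_n,\dots,Q_1)$ be its Harder--Narasimhan
quotients. The saturated subsheaf $Q_n$ is a bundle, and
$p^*Q_n\subset G\subset F$. The composite
$F(-e)\subset G\to p^*(Q_1^{**})$ is generically surjective. By \ref{HN}c) and
(S2),
\[
p^*\nu(Q_n)\le\nu(E_k),\qquad p^*\nu(Q_1)\ge\nu(E_1)-e.
\]
Consequently
\[
p^*\bigl(\nu(Q_n)-\nu(Q_1)\bigr)\le\nu(E_k)-\nu(E_1)+e<H+e=p^*H',
\]
as required.

By \ref{narrow}, $\Ext^2(G,G)=\Ext^2(G',G')=0$. Also
$\Ext^2(\OO_e(-1),G)=\Hom(G,\OO_e(-2))^*=0$. So \ref{mukai} applies to
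(\ref{key}), and $G$ and $G'$ are rigid. By \ref{narrow} again, $G'$ is
filtered by an exceptional collection of bundles $\tau$, which is
constructible by hypothesis. Since $p^*$ commutes with mutations,
$(\OO_e(-1),p^*\tau)$ is constructible on $S$. By (\ref{key}), $F$ is filtered
by this collection, or by $p^*\tau$ if $y=0$. By \ref{descent},
$(E_1,\dots,E_k)$ is constructible, and so is $\sigma$.

\medskip\noindent
\textsc{Step 3.} \emph{The plane.}

We complete $\sigma$ by passing to a blow-up, as is done for $\FF_2$ in
\cite{IOU}, and then use the Markov descent of \cite{R1}.

Let $p:\FF_1\to\PP^2$ be the blow-up of a point, and let $E$ be the first
member of $\sigma$. By \ref{pairs}a), the right mutation of
$(\OO_e(-1),p^*E)$ replaces $\OO_e(-1)$ with an extension of it by a nonzero
multiple of $p^*E$. This extension is a bundle by \ref{stable}. So by Step~1
the collection $(\OO_e(-1),p^*\sigma)$ is constructible, and hence is the
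beginning of a full collection. By (F4), $\sigma$ is part of a full
exceptional triple on $\PP^2$. It remains to mutate this triple to the basic
one.

Every exceptional object on $\PP^2$ is a shift of a bundle. Indeed, its
restriction to any smooth cubic is a shift of a simple sheaf (\ref{restr}).
The degree of this sheaf is divisible by $3$, so it is a bundle; and smooth
cubics cover the plane.

Choose in the mutation orbit a triple of bundles $(E_1,E_2,E_3)$ with the
least sum of ranks, and put $E_{i+3}=E_i(3h)$. By (F3), any three consecutive
terms form such a triple. Write $r_i=r(E_i)$ and
$\nu(E_{i+1})-\nu(E_i)=t_ih$, so that $t_{i-1}+t_i+t_{i+1}=3$. By (\ref{RR}),
the equation $\chi(E_{i+1},E_i)=0$ reads
\[
r_i^{-2}+r_{i+1}^{-2}=t_i(3-t_i)=t_{i-1}t_i+t_it_{i+1}.
\]
Hence $0<t_i<3$, and solving these three linear equations gives
$r_i^{-2}=t_{i-1}t_i$. Formula (\ref{RR}) also gives
$\chi(E_i,E_{i+1})=3t_ir_ir_{i+1}$. So the left mutation of $E_{i+1}$ through
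$E_i$ is a shift of a bundle of rank
\[
|3t_ir_i^2-1|\,r_{i+1}=(3/t_{i-1}-1)\,r_{i+1}.
\]
By minimality this is at least $r_{i+1}$, so all $t_i\le3/2$. The largest
$t_i$ lies in $[1,3/2]$ and satisfies $t_i(3-t_i)\le2$, so it equals $1$. Thus
$t_i=r_i=1$ for all $i$. The triple consists of three consecutive line
bundles, and rotations take it to the basic collection. This proves
Theorem~\ref{main}.\qed

\end{document}
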